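\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,parskip,hyperref}

\newcommand{\s}[1]{{\mathcal #1}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,{\rm d}}
\newcommand{\step}[1]{\textbf{Step #1.}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Nash equilibria and shocks of the master equation]{On the convergence of Nash equilibria to shock solutions of the master equation}
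\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed-loop Nash equilibria of $N$-player games converge to solutions of the master equation that contain a shock. The terminal cost jumps across a hypersurface in the space of probability measures, so that the mean field game can have several equilibria on arbitrarily short horizons. We derive a nonlinear transport equation on the space of measures that moves this hypersurface. Suppose that the master equations of the two regimes and the transport equation have smooth solutions, and that an entropy condition holds. Then the Nash system converges at the rate $1/N$ away from the shock, and the side of the shock on which the population starts determines the selected equilibrium. The horizon and the dimension are arbitrary, the Hamiltonian need not be separable, and no potential structure, symmetry or finite dimensional reduction is used. For short horizons we construct the required solutions. The proof rests on a stability theory for viscous shock layers that is uniform in the number of players.
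\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFG) were introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC} as limits of differential games with many players. When the players observe each other, the equilibria of the $N$-player game are given by the \emph{Nash system}
\begin{equation}\label{Nash}
\left\{
\begin{array}{l}
\displaystyle\partial_t v^i-\nu\sum_{j}\Delta_jv^i+H(x_i,D_iv^i,m_x)+\sum_{j\ne i}D_pH(x_j,D_jv^j,m_x)\cdot D_jv^i=0,\\[3pt]
v^i(0,x)=G(x_i,m_x).
\end{array}
\right.\tag{NS}
\end{equation}
Here $x\in(\T^d)^N$, $m_x=\frac1N\sum_j\delta_{x_j}$, $\nu>0$, and $t$ is the time that remains to be played. Its formal limit is the \emph{master equation}
\begin{equation}\label{ME}
\s T_bU-\nu\Delta_yU+H(y,D_yU,m)=0,\qquad b=D_pH(\cdot,D_yU(t,\cdot,m),m),\qquad U(0,\cdot,\cdot)=G,\tag{ME}
\end{equation}
for a function $U(t,y,m)$, where for a vector field $b$ we write
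\[
\s T_bF:=\partial_tF+\int_{\T^d}\big(b(y')\cdot D_mF(m,y')-\nu\dv_{y'}D_mF(m,y')\big)\dif m(y').
\]
The characteristics of \eqref{ME} are the equilibria of the MFG. When they cross, one would like to know which equilibrium a large population plays, and which discontinuous solution of \eqref{ME} is the limit of \eqref{Nash}. This is the selection problem (cf.~\cite{CD}).

{\bf Convergence in the regular regime.} Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved that \eqref{Nash} converges at the rate $1/N$ when \eqref{ME} has a classical solution. Such solutions exist for smooth data under monotonicity conditions (cf.~\cite{CDLL,GMMZ}). The regularity can be lowered (cf.~\cite{MZ}), but continuity in $m$ remains essential. Without uniqueness, Lacker \cite{La} showed that limit points of closed-loop equilibria are weak MFG equilibria. This does not say which ones occur.

{\bf Earlier work on selection and on entropy solutions.} For closed-loop equilibria, a discontinuous limit has been identified in the two-state models of \cite{CDFP,BZ}. There the master equation is a scalar conservation law, and a symmetry fixes the position of the shock. For open-loop equilibria, minimizers of the potential are selected in linear-quadratic potential games \cite{DF,CeDi} and, for generic initial conditions, in submodular potential games \cite{DJS}. The authors of \cite{DJS} point out that for general games it is unclear what the limit should be, and that a stability theory which scales well with $N$ is missing. Vanishing common noise and weak solutions of the master equation were studied for potential games in \cite{CeD1,CeD2}.

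Our starting point is the work of Graber and M\'esz\'aros \cite{GM} on deterministic games whose players interact through a scalar $\sigma_0(m)$ at the terminal time (see also \cite{Gr}). They showed that this scalar solves a nonlinear transport equation on the space of measures. They defined entropy solutions when this equation reduces to finite dimensions, and they found, through Riemann problems among other examples, that entropy solutions need not give equilibria. Their work leaves open how a shock should move when there is no such reduction, and what the $N$-player game does.

{\bf Our contributions.} We answer these two questions for games with idiosyncratic noise and a threshold, that is, for the Riemann-type data
\begin{equation}\label{G}
G(y,m)=G_+(y,m)\ \text{ if }\sigma_0(m)>0,\qquad G(y,m)=G_-(y,m)\ \text{ if }\sigma_0(m)\le0.
\end{equation}
One may think of a vote, or of a technology that succeeds if it is adopted widely enough. Let $U_\pm$ solve \eqref{ME} with data $G_\pm$, and write $[U]=U_+-U_-$. Given $(t,m)$ and a vector field $\xi$, set
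\begin{equation}\label{beta}
a=\nu\int|\xi|^2\dif m,\qquad
\beta(\theta,q)=\int D_pH\big(y,\,D_yU_-+\theta[D_yU]+q[U]\xi,\,m\big)\cdot\xi\dif m(y).
\end{equation}
If $a>0$, there is exactly one number $\s H=\s H(t,m,\xi)$ for which the problem
\begin{equation}\label{RH}
aQ'(\theta)=\beta(\theta,Q(\theta))-\s H,\qquad Q(0)=Q(1)=0\tag{RH}
\end{equation}
has a solution. The transport equation of the shock is
\begin{equation}\label{TE}
\partial_t\sigma-\nu\int\dv_yD_m\sigma\dif m+\s H(t,m,D_m\sigma)=0,\qquad\sigma(0,\cdot)=\sigma_0 .\tag{TE}
\end{equation}
Put $U=U_+$ where $\sigma>0$ and $U=U_-$ elsewhere. Our main result, Theorem \ref{thm:main}, says that
\[
|v^i(t,x)-U(t,x_i,m_x)|\le C\big(N^{-1}+e^{-cN|\sigma(t,m_x)|}\big)
\]
as long as $\sigma$ is smooth and satisfies an entropy condition. It also says that the players follow the equilibrium indicated by the sign of $\sigma$. This extends the convergence theorem of \cite{CDLL}, in the case without common noise, to solutions with a shock. For short horizons only a sign condition on the data is needed (Corollary \ref{cor:riemann}).

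For non-conservative systems, jump conditions are known to depend on the regularization (cf.~\cite{DLM}). Here the regularization is the game itself. Its shock layer has width $1/N$, which is also the influence of a single player on $m_x$. Inside the layer each player therefore affects the outcome at order one. This produces the term $q[U]\xi$ in \eqref{beta}, which cannot be read off from \eqref{ME}.

As in the theory of viscous shocks (cf.~\cite{Go,GX,GMWZ}), we construct an approximate layer, allow its phase to vary, and prove that it is stable. The estimates of that theory do not apply, because the number of variables and the number of equations both grow with $N$. Our main tool is a gradient estimate for the phase that is independent of $N$ (Lemma \ref{lem:two}). It combines the method of Ishii--Lions \cite{IL}, in the form of the reflection coupling of \cite{LR}, with a coordinate in which the motion across the layer is contracting.

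We do not treat the formation of a shock from a continuous terminal cost, nor the evolution after the shock has ceased to be smooth. Unlike \cite{GM}, we need $\nu>0$.

The paper is organized as follows. Section \ref{sec:setup} contains two linear lemmas, the description of the game and the formal derivation of \eqref{TE}. In Section \ref{sec:shocks} we construct shocks and state the main result. Section \ref{sec:proof} is devoted to its proof.

\section{Preliminaries and the setup for games with a threshold}\label{sec:setup}

\subsection{Preliminaries}

Let $\sP$ be the compact space of probability measures on $\T^d$. We metrize it by $\|m-m'\|$, where $\|m\|^2=\sum_ne^{-|n|}|\hat m(n)|^2$. The symbols $\nabla$ and $\Delta$ refer to all the variables $x\in(\T^d)^N$, $D_j$ refers to $x_j$, and $\Box=\partial_t-\nu\Delta$. Vectors and matrices carry the Euclidean norm $|\cdot|$, \emph{with no normalization in $N$}.

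{\bf Smooth functions of a measure.} A function of $m$ and of finitely many real variables is \emph{smooth} if, for all $k$ and all $s>d/2$, it is locally the restriction of a $C^k$ function in which $m$ ranges over an open subset of $H^{-s}(\T^d)$. Smooth functions of finitely many Fourier coefficients are examples. They provide cutoff functions and are dense in $C(\sP)$. The class is stable under composition, under the Wasserstein gradient $D_m=D_y\frac{\delta}{\delta m}$, under integration against $m$, and under the implicit function theorem. We use only finitely many derivatives, so one sufficiently large pair $(k,s)$ is enough throughout. For smooth $F$ we have (cf.~\cite{CDLL})
\begin{equation}\label{calc}
D_jF(m_x)=\tfrac1ND_mF(m_x,x_j),\qquad
\Delta F(m_x)=\int\Big(\dv_yD_mF+\tfrac1N\operatorname{tr}D^2_{mm}F(m_x,y,y)\Big)\dif m_x(y).
\end{equation}
Moreover $|\nabla F(m_x)|\le CN^{-1/2}$, and $\nabla^2F(m_x)$ has operator norm at most $C/N$.

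\begin{lemma}\label{lem:lin}
Let $b(t,y,m)$, $k(t,y,m,y')$, $S(t,y,m)$ and $R_0(y,m)$ be smooth for $t\in[0,T]$ and $m\in\sP$. Then
\[
\s T_bR-\nu\Delta_yR+b\cdot D_yR+\int k(t,y,m,y')\cdot D_yR(t,y',m)\dif m(y')=S,\qquad R(0,\cdot,\cdot)=R_0
\]
has a smooth solution. If $k=0$ and $S,R_0$ are independent of $y$, then so is $R$.
\end{lemma}

\begin{proof}
Given $(t,m)$, solve the McKean--Vlasov equation
\begin{equation}\label{FP}
\partial_\tau\mu+\nu\Delta_y\mu+\dv_y\big(b(\tau,\cdot,\mu_\tau)\mu\big)=0\quad(0<\tau<t),\qquad\mu_t=m .
\end{equation}
Then solve $\partial_\tau u-\nu\Delta_yu+b\cdot D_yu+\int k\cdot D_yu\dif\mu_\tau=S$ with $u_0=R_0(\cdot,\mu_0)$, the coefficients being evaluated at $\mu_\tau$. Put $R(t,\cdot,m)=u_t$. In Duhamel form these are Volterra equations in $H^{-s}$ and $H^s$, with smooth nonlinearities and kernels of size $|\tau-\tau'|^{-1/2}$. Their linearizations are therefore invertible, and $R$ is smooth in $m$ on an $H^{-s}$ neighborhood of $\sP$. By uniqueness $R(\tau,\cdot,\mu_\tau)=u_\tau$. Differentiating at $\tau=t$ gives the equation. Since $s$ is arbitrary, the equation gives the regularity in $t$.
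\end{proof}

Solutions of parabolic equations on $(\T^d)^N$ starting at time $s$ are always understood to be bounded, to be classical for $t>s$, to have $\sqrt{t-s}\,|\nabla w|$ bounded for each fixed $N$, and to satisfy Duhamel's formula.

\begin{lemma}\label{lem:grad}
Let $K\ge1$, let $\varpi>0$ satisfy $\Box\varpi^2\ge-KN\varpi^2$ on $[s,s_1]\times(\T^d)^N$, and let $w$ take values in a Euclidean space. The following statements hold with $C=C(K,\nu)$.
\begin{enumerate}
\item Suppose that $s_1-s\le h\le K/N$, $|w(s)|\le\varpi(s)$ and $|\Box w|\le K\sqrt N|\nabla w|+\varpi/\sqrt{h(t-s)}$. Then $|w|+\sqrt{t-s}\,|\nabla w|\le C\varpi$.
\item Suppose that $|w|\le\varpi$, $|\nabla w(s)|\le\sqrt N\varpi(s)$ and $|\Box w|\le K\sqrt N|\nabla w|+KN\varpi$. Then $|\nabla w|\le C\sqrt N\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gaussian integration by parts and Bessel's inequality give $|\nabla e^{\nu\tau\Delta}f|^2\le(2\nu\tau)^{-1}e^{\nu\tau\Delta}|f|^2$. The maximum principle gives $e^{\nu\tau\Delta}\varpi^2(t-\tau)\le e^{KN\tau}\varpi^2(t)$. Thus, in case (1), $n(t)=\sup_x|\nabla w|/\varpi$ satisfies
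\[
n(t)\le\frac C{\sqrt{t-s}}+C\int_s^t\Big(\sqrt N\,n(\tau)+\frac1{\sqrt{h(\tau-s)}}\Big)\frac{\dif\tau}{\sqrt{t-\tau}} .
\]
As $Nh\le K$, the singular Gronwall lemma yields $n\le C/\sqrt{t-s}$. Duhamel's formula then bounds $|w|$. In case (2), apply (1) on $[t-1/N,t]$ if $t\ge s+1/N$. For smaller $t$, repeat the argument with $h=1/N$ and with $C\sqrt N$ as the first term.
\end{proof}

\subsection{The $N$-player game and the formal derivation of the transport equation}

\begin{assumption}\label{ass:H}
The functions $H(y,p,m)$, $G_\pm(y,m)$ and $\sigma_0(m)$ are smooth, $H$ is convex in $p$, and $D_pH$ and $D^2_{pp}H$ are bounded. The terminal cost is given by \eqref{G}.
\end{assumption}

\begin{assumption}\label{ass:U}
Equation \eqref{ME} with datum $G_\pm$ has a smooth solution $U_\pm$ on $[0,T]\times\T^d\times\sP$. We write $b_\pm=D_pH(y,D_yU_\pm,m)$.
\end{assumption}

\begin{remark}
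The bound on $D_pH$ means that the controls are bounded, and it is also imposed in \cite{CDLL}. If the players interact only through $\sigma_0$, as in \cite{GM}, then $U_\pm(t,y)$ solve viscous Hamilton--Jacobi equations, and Assumption \ref{ass:U} holds for every $T$.
\end{remark}

For $v=(v^1,\dots,v^N)$ let $\s N^i[v]$ be the left-hand side of \eqref{Nash}, and put
\[
b_j[v]=D_pH(x_j,D_jv^j,m_x),\qquad\s L_v=\Box+b[v]\cdot\nabla .
\]
Note that $|b[v]|\le C\sqrt N$. The nonlinearity in \eqref{Nash} grows linearly, so a solution is obtained by mollifying $G$ and passing to the limit. Our results apply to every solution. The maximum principle gives $|v^i|\le C$. By the usual verification argument, the game with running cost $H^*$, terminal cost $G$ and horizon $t$ has the closed-loop Nash equilibrium
\begin{equation}\label{SDE}
{\rm d}X^j_s=-b_j[v](t-s,X_s)\dif s+\sqrt{2\nu}\dif B^j_s,\qquad0\le s\le t .
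\end{equation}

Let $\s D(y,p,p',m)=H(y,p',m)-H(y,p,m)-D_pH(y,p,m)\cdot(p'-p)$. For any two vector functions $v$ and $u$, subtraction gives
\begin{equation}\label{diff}
\begin{gathered}
\s L_v(v^i-u^i)=\s N^i[v]-\s N^i[u]+\Phi^i[v,u],\\
\Phi^i[v,u]:=\s D(x_i,D_iv^i,D_iu^i,m_x)-\sum_{j\ne i}\big(b_j[v]-b_j[u]\big)\cdot D_ju^i .
\end{gathered}
\end{equation}
Set $u^i_\pm=(U_\pm+R_\pm/N)(t,x_i,m_x)$ and expand $\s N^i[u_\pm]$ using \eqref{calc}. The term of order one vanishes by \eqref{ME}. The coefficient of $1/N$ is a known smooth function of $(t,x_i,m_x)$ plus the linearization of \eqref{ME} applied to $R_\pm$. This linearization has the form treated in Lemma \ref{lem:lin}. We can therefore fix smooth $R_\pm$, vanishing at $t=0$, such that
\begin{equation}\label{outer}
|\s N^i[u_\pm]|\le CN^{-2}.
\end{equation}

\begin{lemma}\label{lem:dec}
Let $v=u_-+\theta[u]+r$, where $\theta$ is scalar, and write $\theta_+=\theta$, $\theta_-=1-\theta$. Then
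\begin{equation}\label{dec}
\s N[v]=[u]\,\s L_v\theta+\s L_vr-F,\qquad
F^i:=\sum_\pm\theta_\pm\big(\Phi^i[v,u_\pm]-\s N^i[u_\pm]\big)+2\nu\nabla\theta\cdot\nabla[u^i].
\end{equation}
Both $F$ and $b=b[v]$ are functions of $(t,x,\theta,\nabla\theta,\nabla r)$. Consider two values of $(\theta,\nabla\theta,\nabla r)$ with $|\theta|\le3$, at one of which all $D_i\theta$ and $D_ir^i$ are bounded independently of $N$. Then the corresponding increments satisfy
\begin{equation}\label{Lip}
|\delta F|+|\delta b|\le C\big(\sqrt N|\delta\theta|+|\delta\nabla\theta|+|\delta\nabla r|\big).
\end{equation}
Finally, $|F|\le CN^{-3/2}$ if $\theta\in\{0,1\}$, $\nabla\theta=0$ and $\nabla r=0$.
\end{lemma}

\begin{proof}
For \eqref{dec}, apply $\s L_v$ to $r=\sum_\pm\theta_\pm(v-u_\pm)$ and use \eqref{diff}. Next,
\begin{equation}\label{mom}
D_iv^i=D_iu^i_-+\theta D_i[u^i]+[u^i]D_i\theta+D_ir^i .
\end{equation}
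The function $\s D$ is smooth and grows linearly in $p$. Hence $|\s D(p,p')-\s D(\bar p,p')|\le C|p-\bar p|$ for bounded $\bar p,p'$ and arbitrary $p$. Also $D_ju^i_\pm=O(1/N)$ for $j\ne i$, so the matrices $\nabla u_\pm$ and their off-diagonal parts have bounded operator norm. This proves \eqref{Lip}. The last claim follows from \eqref{outer}.
\end{proof}

We can now derive \eqref{TE} formally. Let $v$ solve \eqref{Nash}, and let $\theta$ be the probability that \eqref{SDE} ends with $\sigma_0>0$, so that
\begin{equation}\label{theta}
\s L_v\theta=0,\qquad\theta(0,x)=\mathbf 1_{\{\sigma_0(m_x)>0\}} .
\end{equation}
Suppose that $r$ is negligible and that $\theta\approx\Theta(N\sigma(t,m_x))$ with $\Theta'=Q(\Theta)$. Then $D_i\theta\approx Q(\theta)\xi(x_i)$, where $\xi=D_m\sigma$. By \eqref{mom}, the terms of order $N$ in \eqref{theta} are $NQ\,\big(\s T_0\sigma+\beta(\theta,Q)-aQ'\big)$. They vanish if \eqref{RH} and \eqref{TE} hold.

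Since $\beta$ is bounded and Lipschitz, the equation in \eqref{RH} has a solution with $Q(0)=0$ for each value of $\s H$. The map $\s H\mapsto Q(1)$ is onto and has negative derivative. Hence \eqref{RH} determines $\s H$ and $Q$ as smooth functions of $(t,m,\xi)$ where $a>0$. By scaling, $\s H$ is positively homogeneous of degree one in $\xi$. Moreover $\s H=\int_0^1\beta(\theta,Q(\theta))\dif\theta$, so \eqref{TE} transports $\sigma$ with the velocity of the players averaged over the layer.

\begin{definition}\label{def:shock}
Let $\s O\subset[0,T]\times\sP$ be relatively open. A \emph{shock} in $\s O$ is a smooth function $\sigma$ on $\s O$, equal to $\sigma_0$ at $t=0$, such that the following holds near $\Gamma=\{\sigma=0\}$, with $\xi=D_m\sigma$. We have $a>0$, equation \eqref{TE} is satisfied, and so is the \emph{entropy condition}
\begin{equation}\label{E}
Q>0\ \text{ in }(0,1),\qquad Q'(0)>0>Q'(1).\tag{E}
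\end{equation}
The associated \emph{shock solution} $U$ equals $U_+$ where $\sigma>0$ and $U_-$ where $\sigma\le0$.
\end{definition}

\begin{remark}\label{rmk:E}
Condition \eqref{E} is open, and it holds if $\theta\mapsto\beta(\theta,0)$ is strictly decreasing. Indeed, write $\beta(\theta,Q(\theta))=\beta(\theta,0)+a\kappa(\theta)Q(\theta)$. The function $Q\exp(-\int_0^\theta\kappa)$ vanishes at $0$ and $1$, and its derivative has the sign of $\beta(\theta,0)-\s H$. The condition on $\beta$ describes coordination: the more the players believe in a regime, the more they push the population towards it.
\end{remark}

\section{Shock solutions and the convergence of Nash equilibria}\label{sec:shocks}

\subsection{Examples of shocks}

Suppose that $D_pH=p$ on a ball that contains the momenta occurring in \eqref{RH}. Then $\beta$ is affine in $(\theta,q)$, and integrating \eqref{RH} gives
\[
\s H=\int\big(D_yU_-+\theta^*[D_yU]\big)\cdot\xi\dif m,\qquad
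\theta^*=\frac1\kappa-\frac1{e^\kappa-1},\qquad
\kappa=\frac{\int[U]\,|\xi|^2\dif m}{\nu\int|\xi|^2\dif m}.
\]
Condition \eqref{E} becomes $\int[D_yU]\cdot\xi\dif m<0$. For $\kappa=0$ we get $\theta^*=1/2$, the Rankine--Hugoniot rule for Burgers' equation. As $\kappa\to\pm\infty$, the shock moves with the characteristics of the cheaper regime. These cases are analogous to risk dominance and payoff dominance in \cite{HS}.

\begin{proposition}\label{prop:exist}
Let Assumption \ref{ass:H} hold. The following statements hold with any prescribed finite degree of smoothness.
\begin{enumerate}
\item Suppose that $\sigma_0(m_*)=0$ and that
\begin{equation}\label{coord}
\theta\mapsto\int D_pH\big(y,(D_yG_-+\theta[D_yG])(y,m_*),m_*\big)\cdot D_m\sigma_0(m_*,y)\dif m_*(y)
\end{equation}
is strictly decreasing on $[0,1]$. Then Assumption \ref{ass:U} holds for small $T$, and there is a shock in a neighborhood of $(0,m_*)$.
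\item Let $T>0$ and $g\in\R$ be arbitrary. Let $H=H(p)$ equal $|p|^2/2$ near $0$, and let $G_-=0$, $G_+=g-\eps\cos2\pi y^1$ and $\sigma_0=\int\cos2\pi y^1\dif m$. Let $\s K\subset[0,T]\times\sP$ be a compact set that contains no measure carried by $\{\sin2\pi y^1=0\}$. For small $\eps>0$ there is a shock in a neighborhood of $\s K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use characteristics, as in \cite{GS}. Fix a large $s$. Consider the MFG system on $[0,t]$, which consists of $\partial_\tau u-\nu\Delta_yu+H(y,D_yu,\mu)=0$, $u_0=G_\pm(\cdot,\mu_0)$, and \eqref{FP} with drift $D_pH(y,D_yu,\mu)$. Its nonlinear terms are smooth from $H^{s+1}\times H^{-s}$ to $H^s\times H^{-s-1}$. Write it in Duhamel form, and insert the formula for $\mu_0$ in the datum of $u$. For small $t$ this is a contraction on a ball of $C([0,t];H^{s+1}\times H^{-s})$, uniformly for $m$ near $\sP$. As in Lemma \ref{lem:lin}, $U_\pm(t,\cdot,m)=u_t$ is a smooth solution of \eqref{ME}.

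By \eqref{coord} we have $a>0$ at $(0,m_*,D_m\sigma_0)$. Near this point, regard $\s H(\tau,\mu,D_yu)$ as a function of $(u,\mu)\in H^{s+1}\times H^{-s}$. The same contraction argument solves
\begin{equation}\label{char}
\partial_\tau u-\nu\Delta_yu+\partial_\mu\s H=0,\qquad
\partial_\tau\mu+\nu\Delta_y\mu-\partial_u\s H=0,\qquad
u_0=\tfrac{\delta\sigma_0}{\delta m}(\mu_0),\quad\mu_t=m
\end{equation}
for $(t,m)$ near $(0,m_*)$. Put $\sigma(t,m)=\sigma_0(\mu_0)$. Homogeneity gives $\langle u,\partial_u\s H\rangle=\s H$. Differentiating this identity shows that $\langle u_\tau,\delta\mu_\tau\rangle$ is constant in $\tau$ for every variation of $m$. Hence $\frac{\delta\sigma}{\delta m}(t,m)=u_t$. Since $\sigma(\tau,\mu_\tau)$ is constant, its derivative at $\tau=t$ vanishes, which is \eqref{TE}. Remark \ref{rmk:E} gives \eqref{E}.

(2) Here $U_-=0$ and $U_+=g-\eps f+O(\eps^2)$, where $f=e^{-4\pi^2\nu t}\cos2\pi y^1$. For $\eps=0$ we have $\s H=0$, and \eqref{char} is solved by $u=f$ and the heat flow of $m$. For $(t,m)\in\s K$ these curves form a compact family on which $a>0$. Near this family $\s H=O(\eps)$ together with its derivatives, so \eqref{char} is again solved by contraction. Finally $\partial_\theta\beta(\theta,0)=-\eps a/\nu+O(\eps^2)<0$.
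\end{proof}

\subsection{Main result}

One cannot expect $a>0$ on all of $\Gamma$, since $m$ may be concentrated at zeros of $D_m\sigma$. We therefore need a domain of dependence. Let $\mathbb W_m$ be the law on $C([0,T];\T^d)$ of the Brownian motion with generator $\nu\Delta_y$ and initial law $m$. For a law $\mathbb P$ on paths, let $\mathbb P_s$ be its marginal at time $s$. Define the compact set
\[
\s K_A(t,m)=\big\{(t-s,\mathbb P_s):\ 0\le s\le t,\ \ \mathbb P_0=m,\ \ \Ent(\mathbb P\,|\,\mathbb W_m)\le A\big\},
\]
where $\Ent$ is the relative entropy. Apart from $(t,m)$, it contains only absolutely continuous measures. It shrinks to $\{(0,m_*)\}$ as $(t,m)\to(0,m_*)$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:H} and \ref{ass:U} hold. There is a constant $A$, depending only on $T$, $\nu$ and bounds for $H$, $U_\pm$ and their derivatives, with the following property. Let $\sigma$ be a shock in $\s O$, let $\bar t>0$, and suppose that $\s K_A(\bar t,\bar m)\subset\s O$. For each $N$ let $v$ solve \eqref{Nash}.
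\begin{enumerate}
\item There are $C,c>0$ and a neighborhood of $(\bar t,\bar m)$ such that, for all $N$, all $i$ and all $(t,m_x)$ in this neighborhood,
\[
|v^i(t,x)-U(t,x_i,m_x)|\le C\big(N^{-1}+e^{-cN|\sigma(t,m_x)|}\big).
\]
\item Suppose that $\pm\sigma(\bar t,\bar m)>0$. Then the solution $\mu$ of \eqref{FP} with drift $b_\pm$ and $\mu_{\bar t}=\bar m$ is an equilibrium of the MFG with terminal cost $G$. If $X$ solves \eqref{SDE} with horizon $\bar t$ and $m_{X_0}\to\bar m$, then $\sup_{s\le\bar t}\|m_{X_s}-\mu_{\bar t-s}\|\to0$ in probability.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop:exist}(1), this gives a statement whose hypotheses concern only the data.

\begin{corollary}\label{cor:riemann}
Let Assumption \ref{ass:H} hold, let $\sigma_0(m_*)=0$, and let the function \eqref{coord} be strictly decreasing. Then the conclusions of Theorem \ref{thm:main} hold for all $(\bar t,\bar m)$ near $(0,m_*)$ with $\bar t>0$.
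\end{corollary}

\begin{remark}\label{rmk:two}
Along the solutions of \eqref{FP} with drift $b_\pm$ we have, near $\Gamma$,
\begin{equation}\label{Lax}
\tfrac{\rm d}{{\rm d}\tau}\sigma(\tau,\mu_\tau)=\s T_{b_\pm}\sigma,\qquad\s T_{b_+}\sigma=aQ'(1)<0<aQ'(0)=\s T_{b_-}\sigma .
\end{equation}
Hence, if $(\bar t,\bar m)$ is close to $\Gamma$, each of the two flows ends on its own side of the threshold, and both are equilibria. The theorem selects one of them.
\end{remark}

\section{Stability of the shock layer, uniformly in the number of players}\label{sec:proof}

Fix a shock $\sigma$ and a compact set $\s K\subset\s O$. We show that $v$ is close to a layer after a time of order $1/N$. We then continue this layer as an exact solution of \eqref{Nash} near $\s K$, and finally compare it with $v$.

Constants $C,c$ depend on the data, $\sigma$ and $\s K$. Constants $C'$ may also depend on the parameters $K,z_0,C_*,\ell_0,\delta$ introduced below. No constant depends on $N$, which is taken large after all other choices have been made.

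\subsection{The ansatz and its correctors}

By interpolating with $\sigma_0$ away from $\s K$, we may assume that $\sigma$ is smooth on $[0,T]\times\sP$ and that $\sigma(0,\cdot)=\sigma_0$. Put $\xi=D_m\sigma$. Let $\s G$ be a neighborhood of $\Gamma\cap\s K$ such that $a>0$, \eqref{TE} and \eqref{E} hold near $\overline{\s G}$. Choose cutoff functions $\chi,\chi_1$ of $(t,m)$, with values in $[0,1]$, such that
\begin{equation}\label{cut}
\spt\chi\subset\s G,\qquad\chi_1=1\text{ on an open set }\s V\supset\s K,\qquad|\sigma|\ge c\text{ on }\spt\chi_1\setminus\{\chi=1\}.
\end{equation}
We say that $(t,x)$ belongs to such a set if $(t,m_x)$ does. Away from $\overline{\s G}$ we interpolate $Q$ with $\theta(1-\theta)$, so that it is smooth and satisfies \eqref{E} for all $(t,m)$.

Define $\Theta(t,m,z)$ by $\Theta_z=Q(\Theta)$ and $\Theta|_{z=0}=1/2$. From now on $Q'$ stands for $Q'(\Theta)$, and $\s A=Q'\partial_z-\partial_z^2$, so that $\s A\Theta=0$. Call a smooth function \emph{tempered} if it and all its derivatives grow at most polynomially in $z$. The function $Q/(\theta(1-\theta))$ is smooth and positive, and $z=\int_{1/2}^\Theta{\rm d}\theta/Q$. Hence every derivative of $\Theta$ is $\Theta_z$ times a tempered function. Fix $\lambda>0$ with $\Theta_z\le Ce^{-2\lambda|z|}$. Then all such products are $O(e^{-\lambda|z|})$.

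We also fix a weight $\Psi(z)$ such that, for all $(t,m)$,
\begin{equation}\label{Psi}
\s A\Psi\ge c\Psi,\qquad|\Psi'|+|\Psi''|\le C\Psi,\qquad e^{-\lambda|z|/2}\le\Psi\le Ce^{-c|z|}.
\end{equation}
To find one, choose $z_1$ with $Q'\operatorname{sign}z\le-c$ for $|z|\ge z_1$. Let $q$ be smooth, odd, bounded and nondecreasing, and equal to $\sinh(C_0z)$ on $[-z_1,z_1]$, where $C_0>\sup|Q'|$. Then $q'-Q'q\ge c$, and $\Psi=\exp(-\eps\int_0^zq)$ satisfies \eqref{Psi} for small $\eps$.

Let $\sigma_1(t,m)$ be smooth, and let $\zeta(t,m,z)$ and $R(t,y,m,z)/\Theta_z$ be tempered. Put $\varphi(t,x)=(N\sigma+\sigma_1)(t,m_x)$ and $\Theta^N=\Theta+\Theta_z\zeta/N$. Our ansatz, with unknowns $Z,\eta\in\R$ and $\rho\in\R^N$, is
\begin{equation}\label{ansatz}
\tilde v=u_-+\tilde\theta[u]+\tilde r,\qquad z=\varphi+Z,\qquad\tilde\theta=\Theta^N(t,m_x,z)+\eta,\qquad\tilde r^i=\tfrac1NR(t,x_i,m_x,z)+\rho^i .
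\end{equation}
Write $b=b[\tilde v]$, $\s L=\s L_{\tilde v}$ and $E=\sqrt N|\eta|+|\nabla\eta|+|\nabla\rho|$. A superscript $0$ means that $\nabla Z,\eta,\nabla\eta,\nabla\rho$ are set to zero, while $z$ is left as a free variable. We will impose
\begin{equation}\label{zeq}
\s Lz=\nu Q'|\nabla z|^2+k,\qquad k(t,x,z):=\Box\varphi+b^0\cdot\nabla\varphi-\nu Q'|\nabla\varphi|^2 .
\end{equation}
Note that $|k|\le CN$. Under \eqref{zeq}, for any $f(t,x,z)$,
\begin{equation}\label{chain}
\s L\big(f(t,x,z(t,x))\big)=\nu|\nabla z|^2\s Af+kf_z+(\Box+b\cdot\nabla)f-2\nu\nabla f_z\cdot\nabla z,
\end{equation}
where on the right $f$ is differentiated in $(t,x)$ at fixed $z$. Let $\Sigma_\theta$ be the right-hand side of \eqref{chain} for $f=\Theta^N$. Let $\Sigma_r^i$ be that for $f=R(t,x_i,m_x,z)/N$, minus $F^i$. These expressions contain only first derivatives of the unknowns, and under \eqref{zeq}
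\begin{equation}\label{resid}
\s L\tilde\theta=\s L\eta+\Sigma_\theta,\qquad\s L\tilde r-F=\s L\rho+\Sigma_r .
\end{equation}
Finally, with $\bar p=D_yU_-+\Theta[D_yU]+\Theta_z[U]\xi$ and $\bar b=D_pH(y,\bar p,m)$, define
\[
\bB(t,y,m,z)=\bar b+\Theta_z[U]\,D^2_{pp}H(y,\bar p,m)\xi-2\nu Q'\xi,\qquad
\s M=\Box+\sum_j\bB(t,x_j,m_x,z(t,x))\cdot D_j .
\]
Near $\overline{\s G}$, equation \eqref{RH} gives
\[
B(t,m,z):=\int\bB\cdot\xi\dif m-\s H=\beta_q(\Theta,\Theta_z)\Theta_z-aQ' .
\]
By \eqref{E}, $B(-\infty)<0<B(+\infty)$. Hence there is a probability density $\pi(t,m,\cdot)$ on $\R$, with exponential tails, proportional to $\exp(-\int_0^zB/a)$.

\begin{lemma}\label{lem:corr}
One can choose $R$, and then for each smooth $z_0(m)$ one can choose $\zeta$ and $\sigma_1$ with $\sigma_1(0,\cdot)=z_0$, so that $|k|\le C'$ in $\s G$ and the following holds. If $|Z|\le1$, $|\eta|\le1$ and $|\nabla Z|\le\sqrt N$, then on $\spt\chi_1$
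\begin{equation}\label{Sigma}
\begin{split}
|\Sigma_\theta|&\le C'N^{-1/2}\Psi(z)\,(1+|\nabla Z|+E),\\
|\Sigma_r|&\le C\big(\Psi(z)|\nabla Z|+E\big)+C'\big(N^{-1/2}\Psi(z)+N^{-3/2}\big).
\end{split}
\end{equation}
Under the same conditions, \eqref{zeq} implies that everywhere
\begin{equation}\label{MZ}
|\s MZ|\le C|\nabla Z|^2+C'N^{-1/2}|\nabla Z|+C\sqrt N\,E .
\end{equation}
\end{lemma}

\begin{proof}
We construct $R$ and $\zeta$ near $\overline{\s G}$ and extend them by a cutoff.

\step1 Put $\Theta_+=\Theta$ and $\Theta_-=1-\Theta$. By \eqref{mom},
\[
(D_i\tilde v^i)^0-D_iu^i_\pm=(\bar p-D_yU_\pm)(x_i)+O\big(C'N^{-1}(\Theta_\mp+e^{-\lambda|z|})\big).
\]
Therefore $(F^i)^0=S(t,x_i,m_x,z)+O(C'N^{-1}e^{-\lambda|z|}+N^{-2})$, where
\[
S=\sum_\pm\Theta_\pm\Big(\s D(y,\bar p,D_yU_\pm,m)-\int(\bar b-b_\pm)\cdot D_mU_\pm(y,m,\cdot)\dif m\Big)
+2\nu\Theta_z\Big(\xi\cdot[D_yU]+\int\xi\cdot[D_mU](y,m,\cdot)\dif m\Big).
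\]
The function $S/\Theta_z$ is tempered and does not depend on the correctors. Since $\s AR=-\Theta_z(R_z/\Theta_z)_z$, the formula
\[
aR=(1-\Theta)\int_{-\infty}^z\Theta\,\frac S{\Theta_z}+\Theta\int_z^\infty(1-\Theta)\frac S{\Theta_z}
\]
defines a solution of $a\s AR=S$ for which $R/\Theta_z$ is tempered.

\step2 Expand $k$ using \eqref{calc}. The coefficient of $N$ is $\s T_0\sigma+\beta(\Theta,\Theta_z)-aQ'$, which vanishes. We are left with
\[
k=\s T_\bB\sigma_1+\beta_\theta\Theta_z\zeta+\beta_q(\Theta_z\zeta)_z+k_0+O(C'/N),
\]
where $k_0(t,m,z)$ is bounded, tempered and independent of $(\sigma_1,\zeta)$. In particular $|k|\le C'$. Next,
\[
\s A(\Theta_z\zeta)=-\Theta_z\big(\zeta_{zz}+Q'\zeta_z+\zeta\,\partial_zQ'\big),\qquad a\,\partial_zQ'=\beta_\theta\Theta_z+\beta_q\Theta_{zz}.
\]
So the terms of order zero in $\zeta$ cancel in \eqref{chain}, and
\[
\Sigma_\theta^0=\Theta_z\big(B\zeta_z-a\zeta_{zz}+\s T_\bB\sigma_1+k_1\big)+O(C'N^{-1}e^{-\lambda|z|}),
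\]
with $k_1$ tempered and independent of $(\sigma_1,\zeta)$. The condition $\int(\s T_\bB\sigma_1+k_1)\pi\dif z=0$ is a linear transport equation for $\sigma_1$. We cut off its coefficients away from $\overline{\s G}$ and solve it with datum $z_0$ by Lemma \ref{lem:lin}. Then
\[
a\pi\zeta_z=\int_{-\infty}^z(\s T_\bB\sigma_1+k_1)\pi=-\int_z^\infty(\s T_\bB\sigma_1+k_1)\pi,\qquad\zeta|_{z=0}=0
\]
defines a tempered $\zeta$ that cancels the bracket. Since $\nu|\nabla\varphi|^2=Na+O(C')$, we obtain in $\s G$
\begin{equation}\label{Sigma0}
|\Sigma^0_\theta|\le C'N^{-1}\Psi,\qquad|\Sigma^0_r|\le C'(N^{-1/2}\Psi+N^{-3/2}).
\end{equation}
On $\spt\chi_1\setminus\s G$, formula \eqref{chain} and Lemma \ref{lem:dec} give $|\Sigma_\theta^0|\le CNe^{-\lambda|z|}$ and $|\Sigma_r^0|\le C(Ne^{-\lambda|z|}+N^{-3/2})$. There $|z|\ge cN$ by \eqref{cut}, so \eqref{Sigma0} holds again.

\step3 By \eqref{Lip}, $|F-F^0|+|b-b^0|\le C(\Psi|\nabla Z|+E)$. Also $\big||\nabla z|^2-|\nabla\varphi|^2\big|\le C\sqrt N|\nabla Z|$. At fixed $z$ we have $|\s A\Theta^N|\le C'\Psi/N$ and $|\nabla\Theta^N|+|\nabla\Theta^N_z|\le CN^{-1/2}\Psi$. Inserting these bounds in \eqref{chain}, we pass from \eqref{Sigma0} to \eqref{Sigma}. The constant $C$ there is unprimed because $R$ does not depend on $z_0$.

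For \eqref{MZ}, let $\hat b$ be the value of $b$ when $\eta,\nabla\eta,\nabla\rho$ are set to zero. Then $|(b-\hat b)\cdot\nabla z|\le C\sqrt NE$, and $\hat b_j$ depends on $\nabla Z$ only through $D_jZ$. Thus \eqref{zeq} reads
\[
\Box Z+\sum_j\big(f_j(D_jZ)-f_j(0)\big)=O(\sqrt NE),\qquad f_j(P)=\hat b_j(P)\cdot(D_j\varphi+P)-\nu Q'|D_j\varphi+P|^2 .
\]
We have $Df_j(0)=\bB(t,x_j,m_x,z)+O(C'/N)$. The Taylor remainder of $f_j$ is at most $C|P|^2$; for $|P|\ge1$ this holds because $D_pH$ is bounded. Summing over $j$ gives \eqref{MZ}.
\end{proof}

\subsection{The formation of the layer}

Let $\Gamma_0$ be the compact set of all $m$ with $\sigma_0(m)=0$ and $(0,m)\in\spt\chi_1$. For $m\in\Gamma_0$, freeze $a,\beta,\s H,\Theta$ at $(0,m)$ and consider
\begin{equation}\label{1d}
\vartheta_\tau-a\vartheta_{zz}+\big(\beta(\vartheta,\vartheta_z)-\s H\big)\vartheta_z=0,\qquad\tau>0,\ z\in\R.
\end{equation}
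The function $\Theta$ is a stationary solution. Let $f$ be smooth, with $f=0$ on $(-\infty,-1]$, $f'>0$ on $(-1,1)$ and $f=1$ on $[1,\infty)$. Let $\vartheta^n$ solve \eqref{1d} with datum $f(nz)$. The drift is bounded, so $0\le\vartheta^n_z\le C(1+\tau^{-1/2})$. By comparison, $\vartheta^{n'}$ lies between the translates of $\vartheta^n$ by $\pm(1/n+1/n')$. Hence, for each $\tau>0$, $\vartheta^n$ converges uniformly in $(m,z)$ to a solution $\vartheta$ that is continuous in $m$. We have $\vartheta_z>0$ by the strong maximum principle. Define $z_m(\tau)$ by $\vartheta(\tau,z_m(\tau))=1/2$, and put $\hat\vartheta(\tau,z)=\vartheta(\tau,z+z_m(\tau))$.

\begin{lemma}\label{lem:kpp}
As $\tau\to\infty$, $|\hat\vartheta(\tau,z)-\Theta(z)|/\Psi(z)\to0$ uniformly in $z\in\R$ and $m\in\Gamma_0$.
\end{lemma}

\begin{proof}
We follow the steepness argument of \cite{KPP}. It uses the following classical fact about bounded solutions $w$ of $w_\tau=aw_{zz}+b_1w_z+b_0w$ with bounded coefficients: if there is no pair $z<z'$ with $w(z)>0>w(z')$ initially, then there is none later. Apply it to the difference between $\vartheta^n$ and a translate of $\Theta$ or of $\vartheta(s+\cdot,\cdot)$, where $s>0$. For large $n$ the data cross exactly once. Letting $n\to\infty$ and varying the translate, we get
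\begin{equation}\label{steep}
\hat\vartheta(\tau,z)\ge\hat\vartheta(\tau+s,z)\ge\Theta(z)\qquad\text{for }z\ge0,
\end{equation}
and the opposite inequalities for $z\le0$.

Thus $\hat\vartheta$ converges monotonically to a function $V$ with limits $0$ and $1$ at $\mp\infty$. By interior estimates, its derivatives converge locally uniformly. Since $\hat\vartheta_z(\tau,0)\ge\Theta_z(0)>0$, the speed $\dot z_m$ has a limit $c_\infty$, and $aV''=(\beta(V,V')-\s H-c_\infty)V'$. It follows that $V'>0$ and that $V'$, as a function of $V$, solves \eqref{RH} with $\s H+c_\infty$ in place of $\s H$. So $c_\infty=0$ and $V=\Theta$.

The quantity $\sup_z|\hat\vartheta-\Theta|$ is continuous in $m$ and decreases to zero. By Dini's theorem it does so uniformly. Finally, \eqref{steep} gives $|\hat\vartheta-\Theta|\le\min(\Theta,1-\Theta)\le C\Psi^2$, which yields the weighted statement.
\end{proof}

From now on $v$ solves \eqref{Nash}, $\theta$ solves \eqref{theta}, and $r=v-u_--\theta[u]$. By \eqref{dec}, $\s L_vr=F$ and $r(0)=0$.

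\begin{lemma}\label{lem:init}
For every $\delta>0$ there are $K$ and a smooth $z_0$ such that, at time $t_0=K/N$, the functions
\[
\eta_0=\chi_1\big(\theta-\Theta^N(t_0,m_x,\varphi)\big),\qquad\rho_0^i=\chi_1\big(r^i-\tfrac1NR(t_0,x_i,m_x,\varphi)\big)
\]
satisfy $|\eta_0|+N^{-1/2}|\nabla\eta_0|\le\delta\Psi(\varphi)$ and $|\rho_0|+N^{-1/2}|\nabla\rho_0|\le\delta\Psi(\varphi)+N^{-3/2}$ for large $N$.
\end{lemma}

\begin{proof}
Let $\delta_1\in(0,1)$. By Lemma \ref{lem:kpp}, we can choose $K_1$, and then a smooth approximation $z_0$ of the continuous function $m\mapsto-z_m(K_1)$, such that
\begin{equation}\label{close}
|\vartheta(K_1,z)-\Theta(0,m,z+z_0(m))|\le\tfrac12\delta_1\Psi(z+z_0(m))\qquad(m\in\Gamma_0,\ z\in\R).
\end{equation}
Put $K=K_1+\delta_1$. We work on $0<t\le K/N$.

\step1 Apply Lemma \ref{lem:grad}(1) to $\theta$ with $\varpi=e^{\lambda N\sigma}$, and to $1-\theta$ with $\varpi=e^{-\lambda N\sigma}$. This gives
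\begin{equation}\label{tails}
|\theta-\mathbf 1_{\{\sigma>0\}}|+\sqrt t\,|\nabla\theta|\le C'e^{-\lambda N|\sigma|}.
\end{equation}
Lemma \ref{lem:dec} now gives $|F|\le C|\nabla r|+C'\varpi_0/\sqrt t$, where $\varpi_0^2=\cosh^{-2}(\lambda N\sigma)+N^{-4}$. Apply Lemma \ref{lem:grad}(1) on $[0,h]$ with $\varpi=C'\sqrt h\,\varpi_0$, and evaluate at $t=h$. We obtain
\begin{equation}\label{rinit}
\sqrt N|r|+|\nabla r|\le C'\varpi_0 .
\end{equation}
The vector $(R(t,x_i,m_x,\varphi)/N)_i$ obeys the same bound. This proves the claim about $\rho_0$.

\step2 Fix $m_*\in\Gamma_0$, the corresponding $\vartheta^n$, and $\eps>0$. We claim that for large $N$
\[
\theta\le\bar\theta:=\vartheta^n(Nt,N\sigma+1/n)+\Pi,\qquad\Pi=e^{C_nNt}\big(\eps+C_\eps\|m_x-m_*\|^2\big).
\]
Here $C_\eps$ is chosen so that $\s T_0\sigma$, $a$ and $\beta$ (on the range of $(\vartheta^n,\vartheta^n_z)$) differ from their values at $(0,m_*)$ by at most $\Pi$. The constant $C_n$ will not depend on $\eps$.

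By Duhamel's formula, the inequality is strict for small $t$. At a first point of contact we would have $\s L_v\bar\theta\le0$, $\theta=\vartheta^n+\Pi$ and $D_j\theta=\vartheta^n_z\xi(x_j)+O(1/N)$. By \eqref{mom} and \eqref{rinit}, it follows that $\frac1N\sum_jb_j[v]\cdot\xi(x_j)=\beta(\theta,\vartheta_z^n)+o(1)$ there. Hence
\[
N^{-1}\s L_v\bar\theta=\vartheta^n_\tau-a\vartheta^n_{zz}+\big(\s T_0\sigma+\beta(\theta,\vartheta^n_z)\big)\vartheta^n_z+C_n\Pi+o(1)\ge\Pi+o(1)>0
\]
if $C_n$ is large, by \eqref{1d} and \eqref{TE}. This contradiction proves the claim. In the same way $\theta\ge\vartheta^n(Nt,N\sigma-1/n)-\Pi$.

Let $N\to\infty$, then $\eps\to0$, then $n\to\infty$. We conclude that $\theta(K_1/N,x)\to\vartheta(K_1,\bar z)$ along any sequence with $m_x\to m_*$ and $N\sigma(K_1/N,m_x)\to\bar z$.

\step3 Put $w=\chi_1(\theta-\Theta(t,m_x,\varphi))$. At time $K_1/N$ we have $|w|\le\delta_1\Psi(\varphi)$ for large $N$. Where $N|\sigma|$ exceeds a large constant $C'$, this follows from \eqref{tails} and \eqref{Psi}. Elsewhere it follows from Step 2, \eqref{close} and compactness. Moreover \eqref{theta} and \eqref{tails} give $|\Box w|\le C\sqrt N|\nabla w|+CN\Psi(\varphi)$ on $[K_1/N,t_0]$. Lemma \ref{lem:grad}(1), with $h=\delta_1/N$ and $\varpi=C\delta_1\Psi(\varphi)$, yields $|w|+N^{-1/2}|\nabla w|\le C\sqrt{\delta_1}\,\Psi(\varphi)$ at time $t_0$. The difference $\Theta^N-\Theta$ contributes only $C'\Psi/N$. It remains to take $\delta_1$ small.
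\end{proof}

\subsection{A gradient estimate for the phase}

The drift of $\s M$ has size $\sqrt N$, so Lemma \ref{lem:grad} loses a factor $\sqrt N$ when it is applied to $Z$. The next lemma removes this loss. Let $\alpha(t)$ be smooth, with $\alpha(t_0)=0$ and $0\le\alpha'\le1$, and put
\[
\ell(t,x)^2=\chi(t,m_x)\alpha(t)+1/N .
\]

\begin{lemma}\label{lem:two}
There are $\eps_0>0$ and $C$, depending only on the data, $\sigma$ and $\s K$, such that the following holds for large $N$. Suppose that $Z(t_0)=0$ and that on $[t_0,t_1]\times(\T^d)^N$
\[
\ell^2\le\eps_0,\qquad\ell|\nabla Z|\le\eps_0,\qquad|Z|+\ell^2|\s MZ|\le M\le\eps_0 ,
\]
where $M>0$ is a constant and $\s M$ is formed with $z=\varphi+Z$. Then $\ell|\nabla Z|\le CM$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:grad}(2) gives $|\nabla Z|\le C\sqrt NM$. So it suffices to consider a point $(\hat t,\hat x)$ at which $l:=\ell(\hat t,\hat x)\ge C_1/\sqrt N$, with $C_1$ large. Then $(\hat t,\hat m)\in\spt\chi$, where $\hat m=m_{\hat x}$. All constants below are uniform over this compact set and independent of $\eps_0$.

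\step1 We construct a coordinate $W(z)$ in which the motion across the layer is contracting. Freeze $a,B,\pi$ at $(\hat t,\hat m)$. Let $\hat\Upsilon(z)=\tanh(\lambda z/2)-c_*$, with $c_*$ chosen so that $\int\hat\Upsilon\pi=0$, and set
\[
W(0)=0,\qquad W'=\frac1{a\pi}\int_z^\infty\hat\Upsilon\pi=-\frac1{a\pi}\int_{-\infty}^z\hat\Upsilon\pi .
\]
Then $BW'-aW''=\hat\Upsilon$. The function $W'$ is positive and has the positive limits $\hat\Upsilon/B$ at $\pm\infty$. Hence $c\le W'\le C$, and $W''$ is bounded. Integrating $(a\pi W'')'=\pi(B_zW'-\hat\Upsilon')$ from $z$ to $\pm\infty$ gives $|W''|+|W'''|\le Ce^{-\lambda|z|}$.

Now let $\Upsilon(t,m,z)=BW'-aW''$ with unfrozen coefficients. Since $B_z$ is continuous and $O(e^{-2\lambda|z|})$, there are $\iota,c_1>0$ such that
\begin{equation}\label{contract}
(t,m)\in\s G\quad\text{and}\quad\partial_z\Upsilon\ge c_1e^{-\lambda|z|}\qquad\text{whenever }|t-\hat t|+\|m-\hat m\|\le3\iota .
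\end{equation}
Put $Y=W(z(t,x))$. By \eqref{TE}, $\s M\varphi=NB+O(C')$ in $\s G$. Hence, at points of $\s G$ where $\ell\ge l/2$,
\begin{equation}\label{MY}
\s MY=W'\s Mz-\nu W''|\nabla z|^2=N\Upsilon+O(\eps_0\sqrt N/l),\qquad\nabla Y=W'(z)\nabla\varphi+O(\eps_0/l).
\end{equation}

\step2 We double the variables. Lift all functions to $\R^{Nd}$, and use the subscripts $1$ and $2$ for values at $(t,x)$ and $(t,x')$. Write $h=|x-x'|$ and $s=Y_1-Y_2$. With $s_0=\eps_0/(l\sqrt N)$ and $h_0=s_0/\sqrt N$, define
\begin{gather*}
\omega(h)=h-\frac{h^2}{2l}+A_2h_0\log\Big(1+\frac h{h_0}\Big),\qquad\psi(s)=\sqrt{s^2+s_0^2}-s_0,\\
\Pi(t,x)=8M\big(1-\ell^2/l^2\big)^2+2M\iota^{-2}\big(|t-\hat t|^2+\|m_x-\hat m\|^2\big),\\
\Xi=Z_1-Z_2-L\big(\omega(h)+A_1N^{-1/2}\psi(s)\big)-\Pi(t,x).
\end{gather*}
Here $L\ge4M/l$, and $A_1,A_2$ are chosen below. Suppose that $\Xi$ has a positive maximum on $\{t_0\le t\le\hat t,\ h\le l\}$. At the maximum point $t>t_0$, $0<h<l$ and $\Pi<2M$. We have $|\nabla\ell^2|\le C/\sqrt N$ and $|\s M\ell^2|\le C$. So, for $C_1$ large, $\ell\ge l/2$ on the segment from $x$ to $x'$, both \eqref{contract} and \eqref{MY} apply there, and $|\s M\Pi|\le CM/l^2$.

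Freeze $n=(x-x')/h$, and let $O$ be the reflection $e\mapsto e-2(n\cdot e)n$. Let $\bB_1,\bB_2\in\R^{Nd}$ be the drifts of $\s M$ at the two points. Summing over an orthonormal basis, set
\[
\s M_2=\partial_t+\bB_1\cdot\nabla_x+\bB_2\cdot\nabla_{x'}-\nu\sum_e\big(e\cdot\nabla_x+Oe\cdot\nabla_{x'}\big)^2 .
\]
Then $\s M_2\Xi\ge0$ at the maximum point. The operator $\s M_2$ acts as $\s M$ on functions of $(t,x)$ or of $(t,x')$ alone, and
\[
\s M_2\omega=-4\nu\omega''+\omega'\,n\cdot(\bB_1-\bB_2),\qquad
\s M_2\psi=\psi'\,(\s MY_1-\s MY_2)-\nu\psi''\,|\nabla Y_1-O\nabla Y_2|^2 .
\]

\step3 We estimate these two expressions. Let $I=\big|\int_{z_2}^{z_1}e^{-\lambda|z|}\dif z\big|$. We have
\[
I\le|z_1-z_2|\le C|s|\le C\sqrt Nh,\qquad|\bB_1-\bB_2|\le C_2\sqrt NI+Ch\le CNh .
\]
Also $0\le\omega'\le1+A_2h_0/(h+h_0)$, and $h\le l\le\eps_0/l=Nh_0$. Therefore
\begin{equation}\label{Momega}
\s M_2\omega\ge\frac{4\nu}l+\frac{4\nu A_2h_0}{(h+h_0)^2}-C_2\sqrt NI-C(1+A_2)\frac{\eps_0}l .
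\end{equation}
The numbers $\psi'(s)$ and $z_1-z_2$ have the same sign, and $(1-|\psi'|)|s|\le s_0$. So \eqref{contract} and \eqref{MY} give
\[
\psi'\,(\s MY_1-\s MY_2)\ge c_1N|\psi'|I-C\sqrt N(h+\eps_0/l)\ge c_1NI-C\eps_0\sqrt N/l .
\]
Since $\nabla^2\varphi$ has bounded operator norm, $h\,n\cdot\nabla\varphi_2=\varphi_1-\varphi_2+O(h^2)=z_1-z_2+O(\eps_0h/l)$. With \eqref{MY} this gives
\[
|\nabla Y_1-O\nabla Y_2|\le C\big(\eps_0/l+\sqrt N|s|+|s|/h\big).
\]
Now $\psi''\le1/s_0$ and $\psi''s^2\le s_0$. These two bounds also give $\psi''s^2/h^2\le Cs_0\min(h^{-2},h_0^{-2})$. Altogether,
\begin{equation}\label{Mpsi}
N^{-1/2}\s M_2\psi\ge c_1\sqrt NI-\frac{C_3h_0}{(h+h_0)^2}-C\frac{\eps_0}l .
\end{equation}

\step4 Choose $A_1=C_2/c_1$, then $A_2=A_1C_3/(4\nu)$, then $\eps_0$ small. Adding \eqref{Momega} to $A_1$ times \eqref{Mpsi}, we find
\[
0\le\s M_2\Xi\le CM/l^2-2\nu L/l .
\]
This is impossible if $L$ is a large enough multiple of $M/l$. For such $L$ we conclude that $\Xi\le0$. Since $\Pi(\hat t,\hat x)=0$ and $\psi'(0)=0$, letting $x'\to\hat x$ gives $|\nabla Z(\hat t,\hat x)|\le(1+A_2)L\le CM/l$.
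\end{proof}

\subsection{An exact solution near the domain of dependence}

Let $\gamma=C_\gamma N(1-\chi_1)$, with $C_\gamma$ a large constant. We couple \eqref{zeq} with
\begin{equation}\label{system}
\s L\eta+\gamma\eta=-\chi_1\Sigma_\theta,\qquad\s L\rho+\gamma\rho=-\chi_1\Sigma_r,\qquad(Z,\eta,\rho)(t_0)=(0,\eta_0,\rho_0).
\end{equation}
By \eqref{resid} and \eqref{dec}, a solution satisfies $\s L\tilde\theta=0$ and $\s N[\tilde v]=0$ in $\s V$. Moreover $(\tilde\theta,\tilde r)=(\theta,r)$ in $\s V$ at time $t_0$.

\begin{proposition}\label{prop:stab}
If $\delta$ is small and $N$ is large, then \eqref{zeq} and \eqref{system} have a solution on $[t_0,T]$. With $t'=t-t_0$, it satisfies
\[
|Z|\le1,\qquad|\eta|+|\rho|\le C'\Big(e^{-cNt'}+\frac1{N\sqrt{t'+1/N}}\Big),
\]
and $|\nabla\tilde\theta|+|\nabla\tilde r|\le(1+\nu^{-1}\|D_pH\|_\infty)\sqrt N$ in $\s V$.
\end{proposition}

\begin{proof}
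We will choose $C_*$ large, then $\ell_0$ small, then $\delta$ small. Take $\alpha(t)=\ell_0^2(1-e^{-t'/\ell_0^2})$, and put
\[
M(t)=\delta e^{t'/\ell_0^2},\qquad\bar\ell(t)^2=\alpha(t)+\frac1{c_0N},\qquad\Lambda(t)=\delta e^{-c_0Nt'}+\frac{C_*M(t)}{N\bar\ell(t)} .
\]
Here $c_0\le1$ is fixed in Step 1. Note that $\Lambda'\ge-c_0N\Lambda$ and $\delta/N\le\Lambda\le2\delta$. Also $\ell\le\bar\ell\le2\ell_0$, and $\bar\ell\le C\ell$ where $\chi=1$.

For fixed $N$ we have a semilinear parabolic system. Its solution can be continued as long as it stays bounded in $C^1$. Consider an interval starting at $t_0$ on which
\begin{equation}\label{boot}
\ell|\nabla Z|\le C_*M,\qquad|Z|\le1,\qquad|\eta|\le1,\qquad E\le N\Lambda .
\end{equation}
These inequalities are strict at $t_0$. We bound $\rho$ and show that they remain strict. Note that they imply $|\nabla Z|\le C_*M(T)\sqrt N$, and that $C_*M(T)$ is as small as we wish.

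\step1 By \eqref{chain}, $\s L\Psi(z)=\nu|\nabla z|^2\s A\Psi+k\Psi'$. In $\s G$ we have $|\nabla z|^2\ge cN$ and $|k|\le C'$. Outside $\spt\chi_1$ we have $|k|\le CN$ and $\gamma=C_\gamma N$. At all other points $|z|\ge cN$. Thus \eqref{Psi} gives, for suitable $C_\gamma$ and $c_0$,
\[
(\s L+\gamma)\Psi\ge2c_0N\Psi-e^{-cN},\qquad\text{and hence}\qquad(\s L+\gamma)(\Psi\Lambda)\ge c_0N\Psi\Lambda-e^{-cN}.
\]
Since $|\Box z|\le CN$ and $|\nabla z|\le C\sqrt N$, the functions $\Lambda$ and $(\Psi^2\Lambda^2+e^{-2cN})^{1/2}$ are admissible weights in Lemma \ref{lem:grad}.

\step2 On $\spt\chi_1$ we have $\Psi|\nabla Z|\le CN\Psi\Lambda+e^{-cN}$, by \eqref{cut} and \eqref{boot}. So \eqref{Sigma} gives $|\Sigma_\theta|\le N\Psi\Lambda+e^{-cN}$. By Step 1, Lemma \ref{lem:init}, the maximum principle and Lemma \ref{lem:grad}(2),
\[
|\eta|+N^{-1/2}|\nabla\eta|\le C(\Psi\Lambda+e^{-cN}).
\]
Consequently $|\Sigma_r|\le C|\nabla\rho|+CN\Psi\Lambda+C'N^{-3/2}$ on $\spt\chi_1$. Where $\rho\ne0$,
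\[
\s L|\rho|=\frac{\rho\cdot\s L\rho}{|\rho|}-\nu\,\frac{|\nabla\rho|^2-\big|\nabla|\rho|\big|^2}{|\rho|},
\]
and Young's inequality gives
\[
(\s L+\gamma)|\rho|\le C|\rho|+C\big|\nabla|\rho|\big|+CN\Psi\Lambda+C'N^{-3/2}.
\]
As $|\nabla\Psi|\le C\sqrt N\Psi$, Step 1 provides a supersolution of the form $C\Psi\Lambda+C'e^{Ct}N^{-3/2}$. Hence $|\rho|\le C\Lambda$, and Lemma \ref{lem:grad}(2) gives $|\nabla\rho|\le C\sqrt N\Lambda$. We have shown that
\begin{equation}\label{Ebound}
|\eta|+|\rho|\le C\Lambda,\qquad E\le C\sqrt N\Lambda .
\end{equation}

\step3 At an extremum of $Z(t,\cdot)$, the right-hand side of \eqref{MZ} is at most $CN\Lambda$. Since $\bar\ell^2\ge c\min(t',\ell_0^2)$, it follows that
\[
|Z|\le C\int_{t_0}^tN\Lambda\le C(1+C_*\ell_0)M(t).
\]
By \eqref{MZ}, \eqref{boot} and \eqref{Ebound}, we also have $\ell^2|\s MZ|\le C(1+C_*\ell_0+C_*^2M)M$. Take $\ell_0\le\min(1/C_*,\eps_0/2)$, and $\delta$ so small that $C_*^2M(T)\le1$. Then $|Z|+\ell^2|\s MZ|\le CM$. After decreasing $\delta$, Lemma \ref{lem:two} applies on each $[t_0,t]$ and gives $\ell|\nabla Z|\le C_4M(t)$. The constant $C_4$ does not depend on $C_*,\ell_0,\delta$. With $C_*=2C_4+1$, all the inequalities in \eqref{boot} are strict. So the solution exists up to time $T$, and \eqref{Ebound} holds there.

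\step4 In $\s G$, equation \eqref{RH} gives $aQ\le\|D_pH\|_\infty\int|\xi|\dif m$. Hence $\Theta_z|\nabla\varphi|\le\nu^{-1}\|D_pH\|_\infty\sqrt N+1$ in $\s G$, and also in $\s V\setminus\s G$, where $|z|\ge cN$. The remaining terms of $\nabla\tilde\theta$ and $\nabla\tilde r$ are bounded by $C|\nabla Z|+E+C'$. This is at most $\sqrt N/2$ for small $\delta$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (1) under the weaker hypothesis $\s K:=\s K_{A/2}(\bar t,\bar m)\subset\s O$.

\step1 Let $w_0=\theta-\tilde\theta$ and $w=r-\tilde r$, so that $v-\tilde v=[u]w_0+w$. Put $\mathbf w=(w_0,w)$, $\delta p_i=D_iv^i-D_i\tilde v^i$ and $\delta b=b[v]-b[\tilde v]$. In this step, constants depend only on $T,\nu,H,U_\pm$. By \eqref{mom},
\[
|\delta b|\le C|\delta p|\le C\big(\sqrt N|\mathbf w|+|\nabla\mathbf w|\big).
\]
In $\s V$ we have $\s L_vw_0=-\delta b\cdot\nabla\tilde\theta$. Together with \eqref{diff} this gives
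\begin{align*}
\s L_vw^i={}&\s D(x_i,D_iv^i,D_i\tilde v^i,m_x)-\sum_{j\ne i}\delta b_j\cdot\big(D_ju_-^i+\tilde\theta D_j[u^i]+D_j\tilde r^i\big)\\
&+[u^i]\,\delta b_i\cdot D_i\tilde\theta-w_0\,\s L_v[u^i]+2\nu\nabla w_0\cdot\nabla[u^i].
\end{align*}
Here $|\s D|\le C|\delta p_i|$ and $|\s L_v[u^i]|\le C$. By the last bound of Proposition \ref{prop:stab}, we get $|\Box\mathbf w|\le C(N|\mathbf w|+\sqrt N|\nabla\mathbf w|)$. Therefore
\[
\Box|\mathbf w|^2=2\,\mathbf w\cdot\Box\mathbf w-2\nu|\nabla\mathbf w|^2\le A_0N|\mathbf w|^2\qquad\text{in }\s V,
\]
where $A_0$ does not depend on $\sigma$ or $\s K$. We define $A$ by
\[
A/2=A_0T+2+T\|D_pH\|_\infty^2/(4\nu).
\]

\step2 We have $\mathbf w=0$ in $\s V$ at time $t_0$, and $|\mathbf w|^2\le CN$ everywhere. It\^o's formula for $N$ independent Brownian motions gives
\[
|\mathbf w(t,x)|^2\le CNe^{A_0NT}\ \mathrm{Prob}\Big(\big(t-s,\,m_{x+\sqrt{2\nu}B_s}\big)\notin\s V\text{ for some }s\le t\Big).
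\]
We use Sanov's theorem in the form of \cite[Theorem 3.5]{DG}. It states that, if $m_x\to\bar m$, the empirical measure of these $N$ paths satisfies a large deviation principle at speed $N$. The rate function has compact level sets. It equals $\Ent(\mathbb P|\mathbb W_{\bar m})$ if $\mathbb P_0=\bar m$, and $+\infty$ otherwise.

Let $\s C_\eps$ be the closed set of laws $\mathbb P$ such that $(t-s,\mathbb P_s)\notin\s V$ for some $s\le t$ with $|t-\bar t|\le\eps$. Since $\s K\subset\s V$, compactness shows that the rate exceeds $A/2$ on $\s C_\eps$ for small $\eps$. Hence $|\mathbf w(t,x)|^2\le e^{-N}$ eventually, along every sequence with $N\to\infty$ and $(t,m_x)\to(\bar t,\bar m)$. This bound therefore holds in a fixed neighborhood of $(\bar t,\bar m)$ for all large $N$.

Near $\bar t>0$, Proposition \ref{prop:stab} gives $|\eta|+|\rho|\le C'/N$ and $|z-N\sigma|\le C'$. Statement (1) now follows from \eqref{ansatz}. The finitely many remaining values of $N$ are covered by enlarging $C$.

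\step3 We prove (2) for the sign $+$; the other case is symmetric. By Girsanov's theorem, $\mu$ is the flow of marginals of a law whose entropy is at most $T\|D_pH\|^2_\infty/(4\nu)\le A/2$. Concatenating laws, we obtain $\s K_{A/2}(\tau,\mu_\tau)\subset\s K_A(\bar t,\bar m)\subset\s O$ for all $\tau\le\bar t$. By \eqref{Lax}, $\sigma(\tau,\mu_\tau)$ cannot reach zero as $\tau$ decreases. So $\sigma_0(\mu_0)>0$, and the pair $(U_+(\tau,\cdot,\mu_\tau),\mu_\tau)$ solves the MFG system with terminal cost $G$.

Fix $t_1\in(0,\bar t)$. By (1) and compactness, $|v-u_+|^2\le C/N$ in a tube around $\{(\tau,\mu_\tau):t_1\le\tau\le\bar t\}$. As in \cite{CDLL}, \eqref{diff} and \eqref{outer} imply
\[
\s L_v|v-u_+|^2+\nu|\nabla(v-u_+)|^2\le C|v-u_+|^2+CN^{-3}.
\]
By It\^o's formula along \eqref{SDE}, stopped on leaving the tube, $\mathbb E\int|b[v]-b[u_+]|^2\dif s\le C/N$.

Let $\bar X$ solve \eqref{SDE} with the Lipschitz drift $b_+(\cdot,x_j,m_x)$, the same noise and the same initial point. Gronwall's lemma gives $\mathbb E\sup|X-\bar X|^2\le C/N$ up to the exit time. The empirical measure of $\bar X$ converges to $\mu$, by the classical McKean--Vlasov limit for Lipschitz drifts \cite{Sz}. Hence, with probability tending to one, $X$ stays in the tube until $s=\bar t-t_1$, and (2) holds on $[0,\bar t-t_1]$. Since the drifts are bounded, we may let $t_1\to0$.
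\end{proof}

\end{document}
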